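\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Csym}{\mathcal{C}_{\operatorname{sym}}(S)}
\DeclareMathOperator{\supp}{supp}

\title[Imaging with two photons]{Imaging with two photons:
A short proof of uniqueness without geometric conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lassas, Nursultanov, Oksanen and Schotland showed that, under a geometric
condition, the density of a system of two-level atoms is determined by
two-photon correlations between a point detector and an integrating detector.
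We give a short, self-contained proof of their theorem. It uses neither
microlocal analysis nor integral geometry, and it shows that the geometric
condition can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

A photodetector responds to the intensity of light and not to its phase. In
ghost imaging still less is recorded: one photon of a pair is collected without
spatial resolution, and the image is formed from coincidences with the other
photon. It is natural to ask whether such data identify the medium. Lassas,
Nursultanov, Oksanen and Schotland \cite{LNOS} posed this question for a
quantized scalar field coupled to two-level atoms. They gave a positive answer
when the source, the detectors and the atoms are suitably aligned.

In this paper we prove their theorem by an elementary argument that needs no
alignment. A photon of very high frequency passes through the atoms
undisturbed. If it is aimed at the integrating detector, the experiment
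measures the intensity of the other photon alone. The nonlocality of the
equations then allows us to recover the density from this intensity on any
small open set.

\subsection{Model}
Fix $n\geq 2$, a coupling constant $g\geq0$ and a transition frequency
$\Omega\geq 0$. The atoms are described by a non-negative density
$\rho\in C_0^\infty(\R^n)$. We write $P=(-\Delta)^{1/2}$ and
$\kappa=g\sqrt\rho$. On functions of $(x_1,x_2)\in\R^n\times\R^n$, let $L_j$ be
the operator $P$ acting in $x_j$, and let $\kappa_j=\kappa(x_j)$. In the
variables of \cite[Section 1.2]{LNOS}, the two-photon equations of Kraisler and
Schotland \cite{KS2} read
\begin{equation}\label{eq:main}
  i\partial_t u=\cH u,\qquad u|_{t=0}=[f,0,0,0]^T,
\end{equation}
where
\begin{equation*}
\cH=\begin{bmatrix}
 L_1+L_2 & \kappa_2 & \kappa_1 & 0\\
 \kappa_2 & L_1+\Omega & 0 & \kappa_1\\
 \kappa_1 & 0 & L_2+\Omega & -\kappa_2\\
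 0 & \kappa_1 & -\kappa_2 & 2\Omega
\end{bmatrix}.
\end{equation*}
Thus $i\partial_t-\cH$ is the operator called $\mathcal A$ in \cite{LNOS}. The
solution is denoted by $u^f=[u_0^f,u_1^f,u_2^f,u_3^f]^T$. Its component
$u_0^f$ is the two-photon amplitude.

\subsection{Inverse Problem}
The initial states are prepared in a region $S\subset\R^{2n}$. They are the
complex-valued functions in
\begin{equation*}
  \Csym=\{f\in C_0^\infty(S):\ f(x_1,x_2)=f(x_2,x_1)\}.
\end{equation*}
The detectors occupy non-empty open sets $W_1,W_2\subset\R^n$. The second one
integrates against a weight $\chi\in C_0^\infty(\R^n)$, where $\chi\geq0$ and
$\supp\chi=\overline{W_2}$. For $f\in\Csym$ the recorded signal is
\begin{equation}\label{eq:data}
  \Lambda f(t,x_1)=\int_{\R^n}\chi(x_2)\,|u_0^f(t,x_1,x_2)|^2\,dx_2,
  \qquad t>0,\quad x_1\in W_1.
\end{equation}
With $g$, $\Omega$, $S$, $W_1$ and $\chi$ given, we ask whether two different
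densities can produce the same map $\Lambda$.

\subsection{Main Result}
Theorem 1.1 of \cite{LNOS} states that $\Lambda$ determines $\rho$ if
\cite[Condition 4.5]{LNOS} holds. That condition asks that the segments from a
source point to $W_2$ cover $\supp\rho$, that each of them be matched by a
segment of the same length which reaches $W_1$ and misses $\supp\rho$, and that
the arrival times at the two detectors can be synchronized. We obtain the same
conclusion without these requirements.

\begin{theorem}\label{thm:main}
Assume that $g>0$ and $\Csym\neq\{0\}$. Let $\Lambda$ and $\tilde\Lambda$ be
the maps \eqref{eq:data} of two non-negative densities
$\rho,\tilde\rho\in C_0^\infty(\R^n)$. If $\Lambda=\tilde\Lambda$, then
$\rho=\tilde\rho$.
\end{theorem}

If either assumption fails, then $\Lambda$ does not depend on $\rho$. Both are
implicit in \cite{LNOS}, where the proof uses non-zero elements of $\Csym$ and
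divides by $g^2$. Hence Theorem~\ref{thm:main} contains
\cite[Theorem 1.1]{LNOS}. The source and the detectors may be arbitrarily
small, and may overlap each other or the medium.

The proof has three steps. First, an explicit approximate solution shows that
$\Lambda$ determines $|w^\phi|$ on a small open subset of space-time, where
$w^\phi$ is the amplitude of a single photon with initial state $\phi$. Second,
equality of these moduli for two densities gives
$w^\phi\tilde w^\psi=w^\psi\tilde w^\phi$. This identity contains no complex
conjugates, so it can be continued analytically to $t=0$. Third, two of its
Taylor coefficients at $t=0$ imply $\rho=\tilde\rho$, because a non-zero
function $F$ cannot vanish on an open set together with $PF$.

For comparison, the argument of \cite{LNOS} constructs conormal solutions and
parametrices, computes the symbols of the scattered wave and of its average
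over the detector, recovers an auxiliary solution and shows that it does not
vanish, and ends with a uniqueness theorem for the X-ray transform with partial
data. None of these steps occurs here, and no result of \cite{LNOS} is used. We
rely only on the spectral theorem, the Fourier transform, and textbook
properties of harmonic and holomorphic functions.

\subsection{Physical Considerations and Related Work}
The model is derived in \cite{KS1,KS2}. From \cite{LNOS} we take the
polarization of the data and the idea of treating one photon as a known
reference. The roles of the photons are exchanged, however. Our reference
photon goes to the integrating detector, and it is protected from the atoms by
its frequency rather than by its path. The closest other work is that of Covi,
Lassas, Nursultanov, Oksanen, Salo and Schotland \cite{CLNOSS} on the
time-harmonic one-photon model. They recover $\rho$ from intensities at high
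frequencies. For localized sources they use geometric optics and the X-ray
transform, again under a visibility condition.

The property of $P$ used in the third step is called antilocality. For
operators of this type it goes back to Reeh and Schlieder \cite{RS}; see also
\cite{SG,Masuda}. Its use in inverse problems, through a duality argument like
the one that ends our proof, is due to Ghosh, Salo and Uhlmann \cite{GSU}.
Continuation in time by means of a lower bound on the energy is also a
classical device \cite{RS,Heg}.

Physically, our proof reads the density from the tails that a localized photon
develops instantly in this model. It depends on analytic continuation and gives
no stability estimate. It does not depend on entanglement in an essential way;
see Remark~\ref{rem:product}.

\section{Direct problem}

Since $\sqrt\rho$ need not be smooth, we work in $L^2$, whose norm is denoted
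by $\|\cdot\|$. The operator $\cH$ is the sum of the real Fourier multiplier
$\operatorname{diag}(L_1+L_2,L_1,L_2,0)$ and a bounded symmetric matrix. It is
therefore self-adjoint in $L^2(\R^{2n};\C^4)$ on the domain of that multiplier,
and the unique solution of \eqref{eq:main} is
\begin{equation*}
  u^f(t)=e^{-it\cH}[f,0,0,0]^T.
\end{equation*}
In particular, $\Lambda f(t,\cdot)\in L^1(W_1)$ for each $t>0$. Identities
between such functions are understood almost everywhere.

Write $f^\sharp(x_1,x_2)=f(x_2,x_1)$. By inspection, $\cH$ commutes with the
unitary map $u\mapsto[u_0^\sharp,u_2^\sharp,u_1^\sharp,-u_3^\sharp]^T$.
Consequently,
\begin{equation}\label{eq:swap}
  u_0^{f^\sharp}(t)=\big(u_0^f(t)\big)^\sharp .
\end{equation}

\subsection{The half Laplacian}
The operator $P$ preserves $H^\infty=\bigcap_k H^k(\R^n)$, and
$\int F\,PG\,dx=\int G\,PF\,dx$ for $F,G\in H^\infty$. Its square $P^2=-\Delta$
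is local. For $s>0$, the operator $e^{-sP}$ is convolution with the Poisson
kernel $c_ns(s^2+|x|^2)^{-(n+1)/2}$, where $c_n>0$. Differentiation at $s=0$
gives
\begin{equation}\label{eq:kernel}
  P\phi(x)=-c_n\int_{\R^n}\frac{\phi(y)}{|x-y|^{n+1}}\,dy,
  \qquad \phi\in C_0^\infty(\R^n),\quad x\notin\supp\phi .
\end{equation}
In particular, if $\phi\geq0$ and $\phi\not\equiv0$, then $P\phi<0$ outside
$\supp\phi$.

The next lemma is a special case of \cite[Theorem 1.2]{GSU}. We include the
standard proof.

\begin{lemma}\label{l:antilocal}
If $F\in H^\infty$ and $F=PF=0$ on an open ball $U$, then $F=0$.
\end{lemma}

\begin{proof}
The function $\Phi(x,s)=e^{-sP}F(x)$ is smooth for $s\geq0$ and satisfies
$\partial_s^2\Phi+\Delta_x\Phi=0$. On $U\times\{0\}$ we have
$\Phi=\partial_s\Phi=0$, so all derivatives of order at most two vanish there.
Extending $\Phi$ by zero, we obtain a harmonic function on the connected open
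set $\{s>0\}\cup(U\times\R)$. It is real analytic and vanishes for $s<0$, hence
everywhere. Letting $s\to0^+$ gives $F=0$.
\end{proof}

\subsection{Direct problem for one photon}
A single photon is governed by the operator
\begin{equation*}
  h=\begin{bmatrix}P&\kappa\\ \kappa&\Omega\end{bmatrix},
  \qquad D(h)=H^1(\R^n)\oplus L^2(\R^n),
\end{equation*}
which is self-adjoint and bounded from below. For $\phi\in C_0^\infty(\R^n)$ we
set $[w^\phi(t),a^\phi(t)]^T=e^{-ith}[\phi,0]^T$. Then
\begin{equation}\label{eq:one}
  i\partial_tw^\phi=Pw^\phi+\kappa a^\phi,\qquad
  i\partial_ta^\phi=\Omega a^\phi+\kappa w^\phi,\qquad
  \|w^\phi\|^2+\|a^\phi\|^2=\|\phi\|^2 .
\end{equation}
For $r\in C_0^\infty(\R^n)$ we abbreviate $M_r\phi=P(r\phi)+rP\phi$.

\begin{lemma}\label{l:taylor}
Let $r=g^2\rho$, and let $\phi\in C_0^\infty(\R^n)$ vanish on an open set $V$.
Then, in $L^2(V)$ as $t\to0$,
\begin{equation*}
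  w^\phi(t)=-itP\phi+\frac{it^3}{6}\big(P^3\phi+M_r\phi\big)
  +\frac{t^4}{24}\big(\Omega M_r\phi+P(rP\phi)\big)+O(t^5).
\end{equation*}
\end{lemma}

\begin{proof}
If $w,\alpha\in H^\infty$, then $[w,\kappa\alpha]^T\in D(h)$ and
\begin{equation*}
  h[w,\kappa\alpha]^T=[Pw+r\alpha,\ \kappa(w+\Omega\alpha)]^T
\end{equation*}
is a vector of the same form. Hence $[\phi,0]^T\in D(h^k)$ for every $k$.
Writing $h^k[\phi,0]^T=[w_k,\kappa\alpha_k]^T$, we have
$w^\phi(t)=\sum_{k=0}^4(-it)^kw_k/k!+O(t^5)$ in $L^2(\R^n)$. Starting from
$w_0=\phi$ and $\alpha_0=0$, we find
\begin{align*}
 w_1&=P\phi, & \alpha_1&=\phi,\\
 w_2&=P^2\phi+r\phi, & \alpha_2&=P\phi+\Omega\phi,\\
 w_3&=P^3\phi+M_r\phi+\Omega r\phi, &
 \alpha_3&=P^2\phi+r\phi+\Omega P\phi+\Omega^2\phi,
\end{align*}
and
\begin{equation*}
 w_4=P^4\phi+P^2(r\phi)+P(rP\phi)+\Omega P(r\phi)+r\alpha_3 .
\end{equation*}
Since $P^2$ is local, on $V$ we have $w_0=w_2=0$, $w_3=P^3\phi+M_r\phi$ and
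$w_4=\Omega M_r\phi+P(rP\phi)$.
\end{proof}

\section{High-frequency analysis}

We now show that a photon of high frequency decouples from the rest of the
system. Fix a unit vector $\theta\in\R^n$ and a function
$b\in C_0^\infty(\R^n)$. For $\lambda\geq1$ define the wave packet
\begin{equation*}
  E_\lambda(t,x)=e^{i\lambda(\theta\cdot x-t)}\,b(x-t\theta),
  \qquad b_\lambda=E_\lambda(0,\cdot).
\end{equation*}
As usual, $(\phi\otimes\psi)(x_1,x_2)=\phi(x_1)\psi(x_2)$.

\begin{lemma}\label{l:decouple}
There is a constant $C$ such that, for all $\phi\in C_0^\infty(\R^n)$,
$\lambda\geq1$ and $t\geq0$,
\begin{align*}
  \big\|u_0^{\phi\otimes b_\lambda}(t)-w^\phi(t)\otimes E_\lambda(t)\big\|
  &\leq C(1+t)\lambda^{-1}\|\phi\|,\\
  \big\|u_0^{b_\lambda\otimes\phi}(t)-E_\lambda(t)\otimes w^\phi(t)\big\|
  &\leq C(1+t)\lambda^{-1}\|\phi\|.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:swap} it is enough to prove the first estimate. Write
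$E=E_\lambda$. Its spatial Fourier transform is given by
$\widehat E(t,\lambda\theta+\xi)=e^{-it(\lambda+\theta\cdot\xi)}\,\widehat b(\xi)$,
and
\begin{equation*}
  \lambda+\theta\cdot\xi\leq|\lambda\theta+\xi|
  \leq\frac{\lambda^2+|\lambda\theta+\xi|^2}{2\lambda}
  =\lambda+\theta\cdot\xi+\frac{|\xi|^2}{2\lambda}.
\end{equation*}
Therefore, by Plancherel's theorem,
\begin{equation}\label{eq:packet}
  \|E\|=\|b\|,\qquad
  \|(i\partial_t-\lambda)E\|=\|\theta\cdot\nabla b\|,\qquad
  \|(i\partial_t-P)E\|\leq\frac{\|\Delta b\|}{2\lambda}.
\end{equation}

Regard $w=w^\phi$ and $a=a^\phi$ as functions of $(t,x_1)$, and $E$ as a
function of $(t,x_2)$. Set
\begin{equation*}
  v=\big[\,wE,\ \ \lambda^{-1}\kappa_2wE,\ \ aE,\ \
  -\lambda^{-1}\kappa_2aE\,\big]^T .
\end{equation*}
Then $v\in C^1(\R;L^2)$. Moreover $v(t)\in D(\cH)$, because $w(t)\in H^1$ and
$L_2$ does not act on the two components that contain $\kappa_2$. Using
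\eqref{eq:one} in each row, we compute
\begin{equation*}
  (i\partial_t-\cH)v=
  \begin{bmatrix}
   w\,(i\partial_t-L_2)E-\lambda^{-1}\kappa_2^2\,wE\\[2pt]
   \lambda^{-1}\kappa_2\big(w\,(i\partial_t-\lambda-\Omega)E+2\kappa_1aE\big)\\[2pt]
   a\,(i\partial_t-L_2)E-\lambda^{-1}\kappa_2^2\,aE\\[2pt]
   -\lambda^{-1}\kappa_2\big(a\,(i\partial_t-\lambda-\Omega)E+2\kappa_1wE\big)
  \end{bmatrix}.
\end{equation*}
By \eqref{eq:one} and \eqref{eq:packet}, the norm of this vector is at most
$C\lambda^{-1}\|\phi\|$ for every $t$, where $C$ depends only on $b$, $\Omega$
and $\sup\kappa$. Let $u=u^{\phi\otimes b_\lambda}$. Since $a(0)=0$, the same
bound holds for $\|v(0)-u(0)\|$. The claim now follows from Duhamel's formula
\begin{equation*}
  v(t)-u(t)=e^{-it\cH}\big(v(0)-u(0)\big)
  -i\int_0^te^{-i(t-s)\cH}(i\partial_s-\cH)v(s)\,ds
\end{equation*}
and the unitarity of $e^{-it\cH}$.
\end{proof}

\section{Inverse problem}

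From now on $g>0$ and $\Csym\neq\{0\}$. Our first task is to extract one-photon
intensities from the data.

\begin{lemma}\label{l:intensity}
There are disjoint open balls $U,V\subset\R^n$ and a non-empty open interval
$I\subset(0,\infty)$, all independent of $\rho$, such that $\Lambda$ determines
$|w^\phi(t)|$ on $V$ for every $t\in I$ and $\phi\in C_0^\infty(U)$.
\end{lemma}

\begin{proof}
Some function in $\Csym$ is non-zero at some point $(z_1,z_2)$. Hence $S$
contains neighbourhoods of both $(z_1,z_2)$ and $(z_2,z_1)$. Choose
$p_2\neq z_2$ with $\chi(p_2)>0$, and then $p_1\in W_1\setminus\{z_1,p_2\}$.
Write $p_2=z_2+t_0\theta$ with $t_0>0$ and $|\theta|=1$. Put
\begin{equation*}
  U=B_\delta(z_1),\qquad U'=B_\delta(z_2),\qquad V=B_\delta(p_1),\qquad
  I=(t_0-\delta,t_0+\delta),
\end{equation*}
where $\delta\in(0,t_0)$ is so small that
\begin{equation*}
  (U\times U')\cup(U'\times U)\subset S,\qquad V\subset W_1\setminus U,\qquad
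  B_{2\delta}(p_2)\subset\{\chi>0\}\setminus V .
\end{equation*}

Fix a non-zero $b\in C_0^\infty(U')$, and let $\phi\in C_0^\infty(U)$ and
$t\in I$. The function $f_\lambda=\phi\otimes b_\lambda+b_\lambda\otimes\phi$
belongs to $\Csym$. The packet $E_\lambda(t)$ is supported in
$B_{2\delta}(p_2)$, so it vanishes on $V$. Thus Lemma~\ref{l:decouple} gives
\begin{equation*}
  u_0^{f_\lambda}(t)=w^\phi(t)\otimes E_\lambda(t)+O(\lambda^{-1})
  \quad\text{in }L^2(V\times\R^n).
\end{equation*}
Since $|E_\lambda(t,x)|=|b(x-t\theta)|$, it follows that
\begin{equation}\label{eq:limit}
  \lim_{\lambda\to\infty}\Lambda f_\lambda(t,\cdot)
  =|w^\phi(t)|^2\int_{\R^n}\chi(x)\,|b(x-t\theta)|^2\,dx
  \quad\text{in }L^1(V).
\end{equation}
The last integral is positive and does not depend on $\rho$.
\end{proof}

We keep these sets $U$, $V$ and $I$, and write $\tilde w^\phi$ for the
one-photon amplitude associated with $\tilde\rho$. The next lemma removes both
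the unknown phase and the restriction on $t$.

\begin{lemma}\label{l:cross}
If $\Lambda=\tilde\Lambda$, then for all $\phi,\psi\in C_0^\infty(U)$ and all
$t\in\R$,
\begin{equation*}
  w^\phi(t)\,\tilde w^\psi(t)=w^\psi(t)\,\tilde w^\phi(t)\quad\text{on }V.
\end{equation*}
\end{lemma}

\begin{proof}
First let $t\in I$. By Lemma~\ref{l:intensity}, $|w^\phi|=|\tilde w^\phi|$ on
$V$ for every $\phi\in C_0^\infty(U)$. Both amplitudes are complex linear in
$\phi$, so polarization gives
$w^\phi\overline{w^\psi}=\tilde w^\phi\overline{\tilde w^\psi}$ on $V$. Hence,
on $V$,
\begin{align*}
  |w^\phi\tilde w^\psi-w^\psi\tilde w^\phi|^2
  &=|w^\phi|^2|\tilde w^\psi|^2+|w^\psi|^2|\tilde w^\phi|^2
   -2\operatorname{Re}\Big(w^\phi\overline{w^\psi}\cdot
    \overline{\tilde w^\phi}\tilde w^\psi\Big)\\
  &=2|w^\phi|^2|w^\psi|^2-2\big|w^\phi\overline{w^\psi}\big|^2=0 .
\end{align*}

Since $h$ is bounded from below, the spectral theorem shows that $e^{-ith}$ is
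strongly continuous for $\operatorname{Im}t\leq0$ and holomorphic for
$\operatorname{Im}t<0$. The same is true for the density $\tilde\rho$. So for
any $\zeta\in C_0^\infty(V)$ the function
\begin{equation*}
  G(t)=\int_V\zeta\,\big(w^\phi(t)\tilde w^\psi(t)
  -w^\psi(t)\tilde w^\phi(t)\big)\,dx
\end{equation*}
is continuous on the closed lower half-plane, holomorphic in its interior, and
zero on $I$. By Schwarz reflection across $I$ and the identity theorem, $G$
vanishes identically. As $\zeta$ is arbitrary, the lemma follows.
\end{proof}

It remains to expand this identity at $t=0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $q=g^2(\rho-\tilde\rho)$, and let $\phi,\psi\in C_0^\infty(U)$. Applying
Lemma~\ref{l:taylor} to both densities, we obtain, in $L^1(V)$,
\begin{equation*}
  (w^\phi-\tilde w^\phi)\,w^\psi
  =\frac{t^4}{6}\,(M_q\phi)\,P\psi
  -\frac{it^5}{24}\big(\Omega M_q\phi+P(qP\phi)\big)P\psi+O(t^6).
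\end{equation*}
By Lemma~\ref{l:cross}, the left-hand side is symmetric in $\phi$ and $\psi$.
Hence so are the coefficients of $t^4$ and $t^5$. The product
$q\,(P\phi)(P\psi)$ is symmetric as well, and therefore
\begin{equation*}
  P(q\phi)\,P\psi=P(q\psi)\,P\phi,\qquad
  P(qP\phi)\,P\psi=P(qP\psi)\,P\phi\qquad\text{on }V.
\end{equation*}
All these functions are smooth, so the identities hold at every point of $V$.
Now fix a non-zero $\psi\geq0$. By \eqref{eq:kernel}, $P\psi<0$ on $V$.
Dividing by it, we find $\beta,\gamma\in C^\infty(V)$ such that
\begin{equation}\label{eq:two}
  P(q\phi)=\beta\,P\phi,\qquad P(qP\phi)=\gamma\,P\phi
  \qquad\text{on }V,\quad\text{for all }\phi\in C_0^\infty(U).
\end{equation}

Take any $x\in V$ and put $c=\beta(x)$. By \eqref{eq:kernel}, the first
identity in \eqref{eq:two} says that
\begin{equation*}
  \int_U\frac{q(y)-c}{|x-y|^{n+1}}\,\phi(y)\,dy=0
  \qquad\text{for all }\phi\in C_0^\infty(U).
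\end{equation*}
Thus $q=c$ on $U$.

Next, let $\eta\in C_0^\infty(V)$ be non-negative and non-zero, and define
\begin{equation*}
  F=(q-c)P\eta-\gamma\eta\in H^\infty .
\end{equation*}
Then $F=0$ on $U$. For $\phi\in C_0^\infty(U)$ we have $P^2\phi=0$ on $V$, so
the second identity in \eqref{eq:two} yields
\begin{equation*}
  \int_{\R^n}\phi\,PF\,dx=\int_{\R^n}F\,P\phi\,dx
  =\int_V\eta\,\big(P(qP\phi)-cP^2\phi-\gamma P\phi\big)\,dx=0 .
\end{equation*}
Hence $PF=0$ on $U$ too, and Lemma~\ref{l:antilocal} gives $F=0$ on $\R^n$.
Outside $\supp\eta$ we have $F=(q-c)P\eta$ and $P\eta<0$, so $q=c$ there. Using
two functions $\eta$ with disjoint supports, we see that $q=c$ on all of
$\R^n$. Since $q$ has compact support, $c=0$. As $g>0$, we conclude that
$\rho=\tilde\rho$.
\end{proof}

We close with a consequence that bears on the discussion of entanglement in
\cite[Section 1 and Remark 3.2]{LNOS}.

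\begin{remark}\label{rem:product}
Suppose that $S$ contains a neighbourhood of a point $(z,z)$, as it does in the
model configuration of \cite[Section 4]{LNOS}. Then factorizable initial states
suffice to determine $\rho$. Indeed, in the proof of Lemma~\ref{l:intensity}
take $z_1=z_2=z$ and replace $f_\lambda$ by
\begin{equation*}
  f_\lambda'=\lambda^{1/2}\,(\lambda^{-1/2}\phi+b_\lambda)\otimes
  (\lambda^{-1/2}\phi+b_\lambda)
  =f_\lambda+\lambda^{-1/2}\phi\otimes\phi
  +\lambda^{1/2}b_\lambda\otimes b_\lambda .
\end{equation*}
For $t\in I$, the second estimate of Lemma~\ref{l:decouple}, with $b_\lambda$
in place of $\phi$, shows that
$u_0^{b_\lambda\otimes b_\lambda}(t)=O(\lambda^{-1})$ in $L^2(V\times\R^n)$.
The two new terms therefore contribute $O(\lambda^{-1/2})$ to the two-photon
amplitude in that space, and \eqref{eq:limit} holds for $f'_\lambda$. The data
enter the proof only through \eqref{eq:limit}.
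\end{remark}

\end{document}
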